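# Dissident Divisors, Weyl Reflections and the General Deformation of a Calabi–Yau Manifold

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine which contractible divisors of a Calabi–Yau $n$-fold survive a deformation of complex structure, and what replaces those that do not. No toric description is assumed, and the divisors may be arbitrarily singular. A divisor remains effective along a smooth subspace of moduli. The codimension of this subspace is the geometric genus of the $(n-2)$-fold to which the divisor contracts, and is zero if it contracts further. The divisors that disappear generate a reflection group, which determines all contractible divisors of the very general deformation, its big movable classes, and the number of sections of every big line bundle. It follows that a non-simply laced gauge algebra whose short-root divisors alone disappear becomes its long-root subalgebra. A contractible divisor with rational singularities in a fourfold always disappears if $\chi(\mathcal O_D)>1$ and always survives if $\chi(\mathcal O_D)<0$. We construct smooth short-root divisors with $\chi=0$ and $\chi=1$ that disappear.

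**Contents**

1. Introduction
2. Birational Preliminaries
3. Deformation of a Divisor
4. The Divisors and Movable Cone of the General Manifold
5. The Gauge Groups
6. The Arithmetic Genus and the Superpotential

A. Appendix: Geometry of $Z_k$

## 1. Introduction

Witten's condition for a divisor $D$ of a Calabi–Yau fourfold to contribute to the superpotential is $\chi(\mathcal O_D)=1$ [2]. Braun, Candelas, de la Ossa and Grassi [1] found that the short-root divisors of a non-simply laced gauge group can violate it, and called such divisors dissident. They concluded that a dissident with $\chi>1$ ceases to be effective for general complex structure, while one with $\chi\le0$ is general in moduli. The first statement was argued by analogy with threefolds. The second rests on toric examples, where at most one of $h^1(\mathcal O_D)$ and $h^2(\mathcal O_D)$ is nonzero [3]. From coincidences of Hodge numbers they also suggested that their $SO(9)$, $F_4$ and $SO(11)$ models are generically $SO(8)$, $SO(8)$ and $SO(10)$.

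Two questions lie behind these observations, and we answer both in every dimension $n\ge3$.

The first is where in moduli a given contractible divisor remains effective. Theorem 1 shows that this locus is smooth and computes its codimension. When it is a proper subspace, it is the fixed locus of an involution that acts on divisor classes by a reflection.

The second is which divisors the general manifold has. These need not be deformations of prime divisors of the special manifold. Theorem 2 shows that the contractible ones are exactly the images of the surviving divisors under the reflections. Theorem 3 deduces the general gauge algebra and proves the suggestions of [1]. For divisors with rational singularities, their criterion turns out to hold when $\chi>1$ and when $\chi<0$. Outside the toric class it fails at $\chi=0$.

For threefolds much is known. Wilson [4] determined which exceptional surfaces deform. The Weyl group action was studied by Katz, Morrison and Plesser [5] and by Szendrői [6]. Lutz [7, 8] described the general movable cone by reflections, and for $n=3$ he proves a stronger form of Theorem 2(b). Markman [9] treated holomorphic symplectic manifolds. Fourfolds with a smooth surface of $A_{N-1}$ singularities were analyzed in [10]. Higgsing to the long-root subalgebra is familiar in six dimensions [11].

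We take from [4, 7, 9] the idea of obtaining a reflection by flopping a family, and from Burns and Rapoport [12] the use of limits of graphs. The threefold arguments rely on the classification of primitive contractions, on the smoothness of the curve to which a surface contracts, and on flops preserving smoothness. None of these is available for $n\ge4$. We replace them by a calculation of the derivative of the involution, which involves only the generic point of the divisor. As far as we know, the theorems are new in this generality for every $n\ge4$.

In §2 we collect the tools. Theorem 1 is proved in §3 and Theorem 2 in §4. Gauge groups are treated in §5. In §6 we return to the arithmetic genus and give the examples, which are built from threefolds described in the Appendix.

## 2. Birational Preliminaries

### *2.1. Families*

Throughout, $X$ is a smooth complex projective variety of dimension $n\ge3$, with $K_X\sim0$ and $H^i(\mathcal O_X)=0$ for $0<i<n$. Its universal deformation $\mathcal X\to T$ has smooth base, by the Bogomolov–Tian–Todorov theorem. Contraction with the holomorphic form $\Omega$ identifies the tangent space of $T$ at $0$ with $H^{n-1,1}(X)$.

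We take $T$ to be an étale chart of the moduli stack of polarized manifolds, and replace it freely by étale neighbourhoods of $0$. We identify $\operatorname{Pic}X_t=H^2(X_t,\mathbb Z)$ with $\operatorname{Pic}X$.

A *model* is a normal projective variety $V$ birational to $X$, with canonical singularities and $K_V\sim0$. Its singularities are rational, so $H^i(\mathcal O_V)=0$ for $0<i<n$. A *family* is a flat projective deformation of a model over a smooth germ. We use four standard facts.

**(P1)** Line bundles extend uniquely from the central fibre of a family. The total space and the nearby fibres are Gorenstein and canonical, with trivial canonical class. This follows from $H^1(\mathcal O_V)=H^2(\mathcal O_V)=0$ and the deformation invariance of rational singularities [13].

**(P2)** A birational morphism of models $V\to W$ extends to a morphism of families $\mathcal V\to\mathcal W$, for any given $\mathcal V$, compatibly with base change. Indeed, if $H$ is the pull-back of an ample class, its section ring deforms flatly by Kawamata–Viehweg vanishing. The extension is an isomorphism near each point where $V\to W$ is one.

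**(P3)** The sheaf of a $\mathbb Q$-Cartier Weil divisor on a family is Cohen–Macaulay [14, 5.25]. It is therefore flat over the base and restricts to a reflexive sheaf on each fibre.

**(P4)** For a big class $x$ on a $\mathbb Q$-factorial model, the $x$-minimal model program (MMP) with ample scaling terminates, with $x$ semiample. The same holds relative to a birational morphism. Relative section algebras over a birational morphism of families are finitely generated [15].

**Lemma 1.** *Let $\mathcal W$ be a family and $\mathcal V\to\mathcal W$ a projective birational morphism, with $\mathcal V$ normal and $K_{\mathcal V}\sim0$. Then $\mathcal V$ is a family, and its central fibre maps birationally and crepantly to $W$.*

*Proof.* Let $\mathcal W_1$ and $\mathcal V_1$ be the preimages of a smooth hypersurface of the base. The pair $(\mathcal W,\mathcal W_1)$ is plt by inversion of adjunction [14, 5.50], and $(\mathcal V,\mathcal V_1)$ is its crepant pull-back. An exceptional component of $\mathcal V_1$ would have discrepancy at most $-1$, so there is none. Thus $\mathcal V_1$ is the strict transform of $\mathcal W_1$. It is normal [14, 5.51] and has trivial canonical class by adjunction.

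Repeat until the base is a point. Flatness follows because $\mathcal V$ is Cohen–Macaulay and the central fibre has dimension $n$. ∎

It follows that flops extend to families (compare [16]). Let $X_1\to W\leftarrow X_2$ be a flop of $\mathbb Q$-factorial terminal models. Choose a line bundle on $X_1$ whose transform on $X_2$ is ample over $W$. Extend it to a given family $\mathcal X_1$ and take the Proj of its section algebra over $\mathcal W$. By Lemma 1 the central fibre is crepant over the terminal variety $W$, hence small over it. The chosen class is relatively ample on it, so it is $X_2$.

Thus a sequence of flops $X\dashrightarrow X'$ extends to $\mathcal X\dashrightarrow\mathcal X'$, which is an isomorphism in codimension one on every fibre. By (P1), every divisor class has a $\mathbb Q$-Cartier transform on $\mathcal X'$. An isomorphism in codimension one that matches relatively ample classes is biregular. Hence this construction commutes with base change and is undone by the reverse flops.

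### *2.2. Contractible Divisors*

We call a prime divisor $D\subset X$ *contractible* if it lies in the stable base locus of some big divisor. This includes every divisor contracted by a birational morphism. It also includes every divisor covered by curves $C$ with $D\cdot C<0$.

A *contraction of $D$* is a sequence of flops followed by an extremal contraction of the transform $D'$ of $D$:
$$X\dashrightarrow X'\xrightarrow{\ \phi\ }Y,\qquad S=\phi(D').\tag{2.1}$$
One always exists. Indeed, $D$ lies in the stable base locus of $A+kD$ for some ample $A$ and some $k>0$. The $(A+kD)$-MMP with scaling of $A$ must therefore contract $D$. All its steps are $D$-negative, so it contracts no other divisor first.

In (2.1), $X'$ is terminal, $X'$ and $Y$ are $\mathbb Q$-factorial, and $-D'$ is $\phi$-ample. For a resolution $\tilde S$ of $S$ we set
$$p(D)=h^{n-2,0}(\tilde S).\tag{2.2}$$
This is the geometric genus $p_g(S)$ if $\dim S=n-2$, and is zero otherwise.

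If $D$ has rational singularities and the contraction is the $D$-negative one just constructed, then
$$h^i(\mathcal O_D)=h^{i,0}(\tilde S)\quad\text{for all }i.\tag{2.3}$$
To see this, note that $D$ is Gorenstein, hence canonical, so $(X,D)$ is plt. The steps preserve this property. The general fibre of $D'\to S$ is then a klt log Fano variety, and so is rationally connected [17]. Hence all holomorphic forms on a resolution of $D$ come from $\tilde S$.

## 3. Deformation of a Divisor

Fix a contractible $D$ and any contraction (2.1). Extend it to
$$\mathcal X\dashrightarrow\mathcal X'\xrightarrow{\ \Phi\ }\mathcal Y.$$
Let $L$ be the extension of $\mathcal O(D)$ and $L'$ its transform on $\mathcal X'$. Let $H$ be the pull-back of a relatively ample class on $\mathcal Y$. We study the reduced germ
$$T_D=\{t\in T:\ H^0(X_t,L_t)\ne0\}.$$
When $\dim S=n-2$, let $\ell_D$ be the class of the general fibre of $D'\to S$, regarded as a linear form on $\operatorname{Pic}X$.

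**Theorem 1.** *The germ $T_D$ is smooth of codimension $p(D)$. If $p(D)>0$, it is the fixed locus of an involution $\sigma$ of $T$. In that case, for general $t$ there is a birational map $X_t\dashrightarrow X_{\sigma(t)}$ acting on $\operatorname{Pic}X$ by*
$$r_D(x)=x+(x\cdot\ell_D)\,D.\tag{3.1}$$

In particular $p(D)$ does not depend on the contraction. Since $h^0(X,L)=1$, the divisors $D_t$ form a flat family over $T_D$, and so are prime. We will repeatedly use that $H^{n-1}\cdot L'=0$, so that any effective divisor in a multiple of $L'_t$ lies in the exceptional locus $\operatorname{Exc}\Phi$.

### *3.1. A Criterion for Effectivity*

**Lemma 2.** *Let $F\subset T$ be a smooth germ through $0$. If $\operatorname{Exc}\Phi$ contains a prime divisor of $\mathcal X'_F$ that meets $X'$, then $F\subset T_D$.*

*Proof.* Let $\mathcal E$ be the transform of this divisor on $\mathcal X_F$. Since $\operatorname{Exc}\Phi\cap X'=D'$, we have $\mathcal E|_X=aD$ with $a\ge1$. Hence $\mathcal O(\mathcal E)\cong L^a$.

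Let $U\subset\mathcal Y_F$ be the complement of the images of $\operatorname{Exc}\Phi$ and of the flopping loci. Its complement has codimension at least two in every fibre. Let $N$ be the reflexive extension of $L|_U$ to $\mathcal Y_F$. Since $L^a|_U$ is trivial, $N$ is $\mathbb Q$-Cartier.

By (P3), $N|_Y$ is reflexive. It is trivial on $U\cap Y$, hence trivial. So $N$ is invertible, and trivial by (P1). A generator of $N$ gives a rational section of $L$ whose $a$-th power is a unit times the equation of $\mathcal E$. This section is therefore regular, and it does not vanish identically on $X$. ∎

Suppose now that $\dim S<n-2$. Choose $k>0$ with $kD'$ Cartier. The ideal $I=\phi_*\mathcal O(-kD')$ is cosupported on $S$. Serre duality and relative vanishing give
$$H^1(X',kD')^*=H^{n-1}(X',-kD')=H^{n-1}(Y,I).$$
The last group lies between $H^{n-2}(\mathcal O_Y/I)=0$ and $H^{n-1}(\mathcal O_Y)=0$. So $kD'$ deforms over $T$, and Lemma 2 gives $T_D=T$. This proves Theorem 1 in this case.

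From now on $\dim S=n-2$.

### *3.2. The Transverse Slices*

At a general point $y\in S$, the variety $Y$ has a transverse Du Val singularity. The terminal variety $X'$ is smooth in codimension two, so it resolves this singularity minimally. Since $D'$ is irreducible, monodromy acts transitively on the nodes of the Dynkin diagram. The type is therefore $A_1$ or $A_2$. The fibre $\ell=\ell_D$ is $C_1$ or $C_1+C_2$, and in both cases $D\cdot\ell=-2$.

Choose general functions $u=(u_1,\dots,u_{n-2})$ on $\mathcal Y$ that restrict to coordinates on a small polydisc $\Delta\subset S$ about $y$. Over a small ball about $y$, the map $(t,u)$ makes $\mathcal X'$ a differentiably trivial family of smooth surfaces $V_{t,u}$. The group $H_2(V_{t,u},\mathbb Z)$ has basis $C_i$ and a negative definite intersection form.

The set $\Phi(\operatorname{Exc}\Phi)$ meets the central slice only at $y$, so it is finite over $T\times\Delta$. Hence $\operatorname{Exc}\Phi$ meets each $V_{t,u}$ in compact curves.

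Let $\mathcal C\subset X\times\tilde S$ be the closure of the graph of $D\dashrightarrow\tilde S$. This correspondence and its transpose give maps
$$\rho:H^{n-1,1}(X)\to H^{n-2,0}(\tilde S),\qquad \iota:H^{n-2,0}(\tilde S)\to H^{n-1,1}(X).$$

### *3.3. The Periods*

**Lemma 3.** *The germ $T_D$ lies in a submanifold of complex codimension $p=p(D)$.*

*Proof.* We may assume $p>0$, so that $S$ is not uniruled.

First, the general fibre of $D'\to S$ is untouched by the flops leading back to $X$. Otherwise consider the first flopping locus that meets it. The general fibres are disjoint and depend on $n-2$ parameters, so a component of this locus has dimension $n-2$ and is generically finite over $S$. That component is uniruled [18], a contradiction.

Next we show that $\rho$ is surjective. For $s$ in a dense open set $S^0\subset\tilde S$, the fibre $\mathcal C_s$ meets no other fibre of $\mathcal C$. The correspondence defining $\rho\iota$ is therefore a multiple of the diagonal plus a cycle supported in $(\tilde S\setminus S^0)^2$. The second term annihilates holomorphic top forms. Applying the correspondence to a point shows that the multiple is $D\cdot\ell$. Thus
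$$\rho\,\iota=-2.\tag{3.2}$$

Now let $\Omega_t$ extend $\Omega$. Integration over the class $\ell$ in the slices gives an $(n-2)$-form on $\Delta$,
$$\Pi_t=\int_\ell\Omega_t.$$
If $t\in T_D$, an effective divisor of class $L_t$ cuts each slice in a compact holomorphic cycle. This cycle has the same intersection numbers with the $C_i$ as $\ell$ has, so it is homologous to $\ell$. Hence $\Pi_t=0$ on $T_D$.

To differentiate $\Pi_t$, choose a $C^\infty$ trivialization of $\mathcal X$ that preserves $u$ near the fibre over $y$. The derivative of $\Omega_t$ in a direction $v$ is then a closed form of type $(n,0)+(n-1,1)$. Its class has $(n-1,1)$ part $v$. Its push-forward to $\tilde S$ through $\mathcal C$ is a closed current of type $(n-2,0)$, and so equals the holomorphic form $\rho(v)$. Therefore
$$d\Pi_0(v)=\rho(v)|_\Delta.$$
By (3.2), evaluating $\Pi_t$ at $p$ suitable points of $\Delta$ gives a submersion $T\to\mathbb C^p$ that vanishes on $T_D$. ∎

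If $\Phi$ contracts a divisor, Lemma 2 gives $T_D=T$, and Lemma 3 then gives $p=0$. Theorem 1 holds in that case. It remains to treat the case that $\Phi$ is small, in which $T_D\ne T$.

### *3.4. The Involution*

Let $\mathcal X^+\to\mathcal Y$ be the flop of $\Phi$. It is the small modification on which the transform $L^+$ of $L'$ is relatively ample. By Lemma 1 it is a family, with central fibre $X^+$ crepant over $Y$.

We claim that $X^+=X'$. If $X^+=Y$, then $\mathcal X^+=\mathcal Y$, so a multiple of $L'$ is pulled back from $\mathcal Y$. This contradicts $D\cdot\ell=-2$. Since $Y$ is $\mathbb Q$-factorial, $X^+\to Y$ must therefore extract a divisor. The only exceptional crepant divisor over $Y$ is $D$, because $X'$ is terminal. By the negativity lemma, a relatively ample class on $X^+$ is a negative multiple of $D$ modulo pull-backs. The same holds on $X'$, which proves the claim.

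Undo the flops $X\dashrightarrow X'$ in the family $\mathcal X^+$. The result is a deformation of $X$, classified by a map $\sigma:T\to T$. We obtain
$$\mathcal X^+\cong\sigma^*\mathcal X',\qquad \mathcal Y\cong\sigma^*\mathcal Y,\qquad g:\mathcal X\dashrightarrow\sigma^*\mathcal X.\tag{3.3}$$
The second isomorphism comes from the section rings of $H$. The map $g$ is an isomorphism in codimension one. It is also an isomorphism near each point of $X$ outside $D$ and the flopping loci, and it restricts there to the identity of $X$.

Consequently $g$ changes each class of $\operatorname{Pic}X$ by a multiple of $D$. It fixes the classes pulled back from $Y$, and it makes $D$ relatively ample. Being invertible over $\mathbb Z$, it sends $D$ to $-D$. This is (3.1).

The variety $\mathcal Y$ is terminal, since it is crepant birational to the smooth $\mathcal X$ and isomorphic to it in codimension one. Hence the crepant morphism $\sigma^*\mathcal X^+\to\sigma^*\mathcal Y\cong\mathcal Y$ is small, and it is the flop of $\sigma^*\mathcal X'\cong\mathcal X^+$. The relative Picard number is one, so this flop is $\mathcal X'$. Thus $(\sigma^2)^*\mathcal X'\cong\mathcal X'$ as deformations of $X'$, and universality gives $\sigma^2=1$. In particular the fixed locus $F$ of $\sigma$ is smooth, and
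$$\operatorname{codim}F=\operatorname{rank}(d\sigma-1).\tag{3.4}$$

We next show that
$$F\subset T_D.\tag{3.5}$$
Over $F$, (3.3) gives $\mathcal X^+_F\cong\mathcal X'_F$. This covers an automorphism of $\mathcal Y_F$ that is the identity on $Y$. Now $\operatorname{Aut}^0Y$ is linear because $H^1(\mathcal O_Y)=0$, and is then trivial because $Y$ is not uniruled. So $Y$ has no vector fields, and the automorphism of $\mathcal Y_F$ is the identity.

Thus $L'$ and $L^+$ define two $\mathbb Q$-line bundles on the normal variety $\mathcal X'_F$. They agree away from $\operatorname{Exc}\Phi$, but their degrees on $\ell$ have opposite signs. So $\operatorname{Exc}\Phi$ contains a divisor of $\mathcal X'_F$ meeting $X'$, and Lemma 2 gives (3.5).

### *3.5. The Derivative of the Involution*

For general $t$, the class of the graph of $g_t$ is a constant class $G\in H^{2n}(X\times X)$. Taking a limit along a general curve through $0$ represents it by a cycle
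$$G=\text{diagonal}+\Theta.$$
Both projections of $\Theta$ lie in the union of $D$ and the flopping loci. In particular $\Theta_*\Omega=0$.

A birational map preserves holomorphic top forms. Hence $G_*\Omega_t=\lambda(t)\,\Omega_{\sigma(t)}$ for general $t$, and so for all $t$, with $\lambda(0)=1$. Differentiating at $0$ and taking $(n-1,1)$ parts gives
$$d\sigma-1=\Theta_*\quad\text{on }H^{n-1,1}(X).\tag{3.6}$$

Call a component of a correspondence *negligible* if one of its projections has dimension at most $n-2$. Such a component acts as zero on $H^{n-1,1}$, since forms of type $(n-1,1)$ or $(1,n-1)$ vanish on a variety of that dimension. The other components of $\Theta$ dominate $D$ on both sides. Since $g$ is a map over $\mathcal Y$, they are the components of $D\times_SD$ that dominate $S$.

In the $A_1$ case there is one such component. In the $A_2$ case there are two. One is swept out by the $C_i\times C_i$, and the other by the $C_i\times C_j$ with $i\ne j$. Let their multiplicities in $\Theta$ be $m_1$ and $m_2$. We claim that $m_1=m_2$.

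The multiplicities are determined at points lying over the generic point of $D$ in both factors. So they can be computed on $\mathcal X'$ and $\mathcal X^+$, in a general slice $u=\text{const}$. For general $t$, the two slices are minimal resolutions of the same surface, so $g_t$ is an isomorphism between them. It induces an automorphism of the lattice $H_2(V,\mathbb Z)$. Passing to the limit, this automorphism is
$$x\mapsto x+\sum_{i,j}m_{ij}(x\cdot C_i)\,C_j,\qquad m_{11}=m_{22}=m_1,\quad m_{12}=m_{21}=m_2.$$
It multiplies $C_1-C_2$ by $1-3(m_1-m_2)$. This integer must be $\pm1$, so $m_1=m_2$.

In both cases, then, $\Theta=m\,[D\times_SD]$ up to negligible components. The correspondence defining $\iota\rho$ is also $[D\times_SD]$ up to negligible components. Indeed the two agree over a dense open set of $\tilde S$, and the preimage of its complement in the irreducible variety $\mathcal C$ has dimension at most $n-2$. Hence
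$$d\sigma-1=m\,\iota\rho,\tag{3.7}$$
which has rank at most $p$.

By (3.4) and (3.5), $T_D$ contains the smooth germ $F$, of codimension at most $p$. By Lemma 3, $T_D$ lies in a smooth germ of codimension $p$. The three germs therefore coincide, and $p>0$ since $T_D\ne T$. This completes the proof of Theorem 1. ∎

## 4. The Divisors and Movable Cone of the General Manifold

### *4.1. The Reflection Group*

Call a contractible divisor *persistent* if $p(D)=0$ and *transient* if $p(D)>0$.

Let $X_{\rm gen}$ be a very general fibre. Fibres over points that are generic over a countable algebraically closed field of definition are conjugate, compatibly with their Picard groups. The statements below are therefore independent of the fibre, which may be taken as close to $X$ as we wish.

Birational maps between Calabi–Yau manifolds are isomorphisms in codimension one. So, by Theorem 1, the reflection in a transient divisor preserves $h^0(X_{\rm gen},\cdot)$. It also preserves the sets of big classes, movable classes and contractible prime divisors of $X_{\rm gen}$. Here a rational class is *movable* if its stable base locus has codimension at least two.

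For transient $D$ the class $\ell_D$ is independent of the contraction. Two choices $\ell,\ell'$ would give a product of reflections whose $j$-th power sends an ample class $A$ to $A+j\,(A\cdot(\ell-\ell'))D$. These classes are big for all $j\in\mathbb Z$, which forces $A\cdot(\ell-\ell')=0$ for every ample $A$.

Let $\Gamma$ be the group, possibly infinite, generated by the $r_D$ with $D$ transient.

**Theorem 2.**

*(a) The classes of the contractible prime divisors of $X_{\rm gen}$ are exactly the $\gamma D$, with $\gamma\in\Gamma$ and $D\subset X$ persistent.*

*(b) The big movable classes of $X_{\rm gen}$ are exactly the $\Gamma$-translates of those of $X$.*

*(c) If a line bundle $x$ is big on $X_{\rm gen}$, then*
$$h^0(X_{\rm gen},x)=\min_{\gamma\in\Gamma}h^0(X,\gamma x).$$

### *4.2. Reduction to Dominant Classes*

Call $x$ *dominant* if $x\cdot\ell_D\ge0$ for every transient $D$. We make three observations.

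**(i)** *A nonzero class that is $\mathbb Q$-effective on $X_{\rm gen}$ has a dominant translate.* We may assume the class integral. The degrees $\gamma x\cdot A^{n-1}$ are then positive integers. By (3.1), a translate of least degree is dominant.

**(ii)** *A big movable class of $X$ is big and movable on $X_{\rm gen}$.* Its MMP consists of flops, since a contracted divisor would lie in its stable base locus. The flops and the final morphism extend over $T$ by §2.1.

**(iii)** *If $x$ is dominant and big on $X$, but not movable on $X$, then its stable base locus on $X_{\rm gen}$ contains $D_t$ for some persistent $D$.* The $x$-MMP has a first divisorial step. This is a contraction of some $D$, with $-x$ relatively ample. By dominance, $D$ is not transient. So $D_t$ exists, and its transform is contracted by $\Phi_t$. It is therefore covered by curves on which $x$ is negative.

*Proof of (b).* One inclusion follows from (ii). For the other, translate a big movable class of $X_{\rm gen}$ so that it is dominant. It is big on $X$ by semicontinuity, and movable on $X$ by (iii).

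*Proof of (a).* A persistent $D$ deforms to a contractible prime divisor, so each $\gamma D$ is the class of one.

Conversely, let $E\subset X_{\rm gen}$ be contractible. By (i) we may assume its class dominant. Take $A$ ample on $X$ and set $x=A+kE$, which is dominant and big. For large $k$, $x$ is negative on the curves of a contraction of $E$. So the stable base locus of $x$ on $X_{\rm gen}$ is exactly $E$. By (ii), $x$ is not movable on $X$. By (iii), $E=D_t$ for a persistent $D$.

### *4.3. Counting Sections*

*Proof of (c).* Semicontinuity gives $h^0(X_{\rm gen},x)=h^0(X_{\rm gen},\gamma x)\le h^0(X,\gamma x)$ for every $\gamma$. We must find a translate that gives equality.

The $x$-MMP on $X_{\rm gen}$ gives a rational decomposition $x=M+N$. Here $M$ is big and movable, while $N$ is effective and contracted by the ample model of $M$. By (b) we may translate so that $M$ is big and movable on $X$. After flops, $M$ defines a morphism of families $\Psi:\mathcal X'\to\mathcal W$, and $M^{n-1}\cdot N=0$ on the fibres of $\mathcal X'$.

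By semicontinuity $N$ is $\mathbb Q$-effective on every fibre, and it is exceptional there. Hence
$$h^0(X_t,x)=h^0(W_t,\Psi_{t*}x)\quad\text{for all }t.$$
A multiple of $N$ also has a section on $\mathcal X'$. Each component of its divisor is either $\Psi$-exceptional or pulled back from $T$. So $\Psi_*x$ is $\mathbb Q$-Cartier and ample over $T$.

By (P3), the sheaves $\mathcal O(\Psi_{t*}x)$ form a flat family. Their higher cohomology is zero by Kawamata–Viehweg vanishing, so $h^0$ is constant. ∎

## 5. The Gauge Groups

### *5.1. The Roots*

Let $X\to W$ be a birational morphism to a normal projective variety, defined by a nef and big class $H$. The main example is the map from an elliptic fibration with section, over a smooth base, to its Weierstrass model. In that example the fibration deforms [19]. So does the section $B$, since $H^1(B,K_B)=0$. Thus $W_t$ is again the Weierstrass model.

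Consider the deformation invariant form
$$(x,y)=-x\cdot y\cdot H^{n-2}.$$
On the span of the contracted divisors it is positive semidefinite. Its radical is spanned by the divisors whose image has codimension at least three. The remaining contracted divisors $D_i$ are the simple coroots of a semisimple Lie algebra, the *gauge algebra* (compare [20]).

There is one simple factor for each codimension-two component $S$ of the singular locus of $W$. Let $S_i\to S$ be the cover that parametrizes connected components of the general fibres of $D_i\to S$. For a long root, $S_i=S$. For the short roots it is a common double or triple cover $S'$, determined by the monodromy. For a simply laced factor we put $S'=S$.

Run the $D_i$-MMP over $W$. Its flops are isomorphisms over the generic point of $S$, because minimal resolutions of surfaces are unique. Therefore
$$p(D_i)=p_g(S_i),$$
and $\ell_{D_i}$ is proportional to $D_i\cdot H^{n-2}$. So $r_{D_i}$ is the usual Weyl reflection.

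### *5.2. The General Group*

**Theorem 3.** *On $X_{\rm gen}$, a simple factor $\mathfrak g$ of the gauge algebra disappears if $p_g(S)>0$ and is unchanged if $p_g(S')=0$. If $p_g(S)=0<p_g(S')$, it is replaced by its long-root subalgebra, as in the table. No other factors appear.*

| $\mathfrak g$ | Short nodes | Prime divisors on $X_{\rm gen}$ | General algebra |
|---|---|---|---|
| $\mathfrak g_2$ | $D_2$ | $D_1,\ D_1+D_2$ | $\mathfrak{su}(3)$ |
| $\mathfrak{so}(2r+1)$ | $D_r$ | $D_1,\dots,D_{r-1},\ D_{r-1}+D_r$ | $\mathfrak{so}(2r)$ |
| $\mathfrak f_4$ | $D_3,D_4$ | $D_1,\ D_2,\ D_2+D_3,\ D_2+D_3+D_4$ | $\mathfrak{so}(8)$ |
| $\mathfrak{sp}(r)$ | $D_1,\dots,D_{r-1}$ | $D_j+\dots+D_r,\ \ 1\le j\le r$ | $\mathfrak{su}(2)^{r}$ |

The nodes are numbered consecutively along the Dynkin diagram.

*Proof.* Let $\Gamma_W\subset\Gamma$ be generated by the reflections in the transient divisors contracted by $X\to W$. It preserves the condition $H^{n-1}\cdot E=0$, which says that a prime divisor $E\subset X_{\rm gen}$ is contracted.

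Given such an $E$, translate it to have least degree in its $\Gamma_W$-orbit. Then $E\cdot\ell_D\ge0$ for each contracted transient $D$. The same holds for every other transient $D$. Indeed, $E$ specializes to an effective sum of contracted divisors, which does not contain the general curve $\ell_D$.

Thus $E$ is dominant, and the proof of Theorem 2(a) shows that it is the deformation of a persistent divisor. The contracted primes of $X_{\rm gen}$ are therefore the $\Gamma_W$-orbits of the persistent contracted primes of $X$.

Reflections in divisors of the radical act trivially modulo the radical. The simple coroots of $X_{\rm gen}$ are linearly independent modulo the radical. So it suffices to find the orbits of the persistent nodes under the reflections in the transient nodes.

Since $p_g(S')\ge p_g(S)$, the first two cases are immediate. In the third, the long nodes are persistent and the short nodes transient. The orbits are those listed, and their Gram matrices give the last column. ∎

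## 6. The Arithmetic Genus and the Superpotential

### *6.1. What $\chi$ Determines*

Let $n=4$, and let $D$ be contractible with rational singularities. By (2.3),
$$\chi(\mathcal O_D)=\chi(\mathcal O_{\tilde S})=1-h^1(\mathcal O_D)+p(D).$$
If $p(D)>0$, then $\tilde S$ is a surface of nonnegative Kodaira dimension. Its minimal model has $c_1^2\ge0$, $c_2\ge0$ and $12\chi=c_1^2+c_2$. Theorem 1 and the classification of surfaces now give the following.

| $\chi(\mathcal O_D)$ | Behaviour of $D$ |
|---|---|
| $>1$ | Transient, with $\operatorname{codim}T_D=\chi-1+h^1(\mathcal O_D)$ |
| $1$ | Persistent if and only if $h^1(\mathcal O_D)=0$ |
| $0$ | Transient if and only if $S$ is birational to an abelian surface, or to a minimal properly elliptic surface with $c_2=0$ and $p_g>0$ |
| $<0$ | Persistent |

### *6.2. Short Roots with $\chi=0$ and $\chi=1$ that Disappear*

Transient divisors occur in both middle rows, even for a gauge group over a rational surface. For $k=1,2$ the Appendix constructs a Calabi–Yau threefold $Z_k$, elliptically fibred over $\mathbb F_k$, with an involution $\tau$. It has three properties.

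- The fixed locus of $\tau$ is a nonempty smooth divisor.
- There is an $\mathfrak{so}(7)$ fibre over a rational curve $\Sigma$, on which $\tau$ acts nontrivially. The four surfaces of the extended Dynkin diagram are smooth, invariant and transverse to the fixed locus.
- Three of these surfaces are rational. The short-root surface is ruled over a curve $C$ that has $k$ invariant holomorphic one-forms and one anti-invariant one.

Let $E$ be an elliptic curve. Following the Borcea–Voisin construction, in the form given in [21], blow up $Z_k\times E$ along the fixed locus of $(\tau,-1)$ and take the quotient. Call the result $X_k$.

The fixed locus is smooth of codimension two, so $X_k$ is smooth and projective with trivial canonical class. The groups $H^i(\mathcal O_{X_k})$ are the invariant parts of $H^i(\mathcal O_{Z_k\times E})$, and vanish for $0<i<4$.

The fourfold is elliptically fibred, with a rational section, over the orbifold $(\mathbb F_k\times E)/\mathbb Z_2$. We do not claim that this fibration is flat. There is an $\mathfrak{so}(7)$ fibre over the rational surface $(\Sigma\times E)/\mathbb Z_2$. By transversality its four divisors are smooth.

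Taking invariants again, the three long-root divisors have $h^\bullet(\mathcal O)=(1,0,0,0)$. The short-root divisor $D$ has
$$h^\bullet(\mathcal O_D)=(1,k,1,0),\qquad \chi(\mathcal O_D)=2-k.$$
It is covered by curves with $D\cdot\ell=-2$, so it is contractible, and $p(D)=1$. By Theorem 1 it remains effective only along a hypersurface in moduli.

Thus $X_2$ contains a dissident with $\chi=0$ that is not general in moduli. In $X_1$ every node of the extended diagram has $\chi=1$, and yet one of them disappears.

### *6.3. Comparison with the Toric Examples*

We take from [1, §4.4] the smoothness of the toric fourfolds and the cohomology of their divisors.

**$G_2$:** The dissident has $h^1=1$ and $h^2=0$. It is persistent, as asserted in [1].

**$SO(9)$ and $SO(11)$:** The dissidents have $p=2$ and $p=12$, and the long roots are persistent. The general algebras are $\mathfrak{so}(8)$ and $\mathfrak{so}(10)$.

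**$F_4$:** Both dissidents have $p=2$. The general algebra is $\mathfrak{so}(8)$.

It was also remarked in [1] that reducible divisors might have to be counted when $\chi>1$. The table of §5.2 identifies reducible divisors that become prime on $X_{\rm gen}$. By Theorem 1, each such prime is birational to a deformation of a long-root divisor. Suppose that the long-root divisors have rational singularities and $h^\bullet(\mathcal O)=(1,0,0,0)$. Then so do their deformations, by [13] and semicontinuity. Hence every node of the new Dynkin diagram has a resolution with $h^\bullet(\mathcal O)=(1,0,0,0)$, the cohomology required by Witten's sufficient condition.

These are statements about the geometry. We have not computed instanton prefactors, and we make no claim about the existence of supersymmetric vacua.

## Appendix A: Geometry of $Z_k$

### *A.1. The Double Cover*

For $k=1,2$ let $P$ be the smooth toric $\mathbb P^1$-bundle over $\mathbb F_k$ with rays

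| $v_1$ | $v_2$ | $v_3$ | $v_4$ | $v_5$ | $v_6$ |
|---|---|---|---|---|---|
| $(1,0,1)$ | $(-1,-k,1)$ | $(0,1,1)$ | $(0,-1,1)$ | $(0,0,1)$ | $(0,0,-1)$ |

Each maximal cone contains one ray from each of the pairs $\{v_1,v_2\}$, $\{v_3,v_4\}$, $\{v_5,v_6\}$. We use the same symbols for the toric divisors.

The class $-K_P$ is base point free. Its polyhedron has vertices $(0,0,-1)$ and $(2w,1)$, where $w$ runs over the vertices of the anticanonical polygon of $\mathbb F_k$.

Let $\tau$ change the sign of the first torus coordinate. All vertex monomials are invariant, so the invariant subsystem of $|-K_P|$ is base point free. Let $q$ be a general invariant Laurent polynomial with this polyhedron. Then $\operatorname{div}q=Q-\partial P$, and $Q+\partial P\in|-2K_P|$ has simple normal crossings. We resolve the double cover $\eta^2=q$, which is branched along this divisor.

Writing $(1,0,0)$ modulo $2$ in terms of the generators of each cone shows that $\tau$ fixes exactly four disjoint curves:
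$$k=1:\quad v_1v_5,\ v_1v_6,\ v_2v_3,\ v_2v_4;\qquad\qquad k=2:\quad v_1v_5,\ v_1v_6,\ v_2v_5,\ v_2v_6.$$
Each lies on exactly two branch components. Blow up these curves first. The fixed locus becomes the union $R$ of the four exceptional divisors, along which $q$ has a double pole. Then blow up the remaining pairwise intersections of branch components in turn.

At each step the exceptional divisor is not part of the branch locus, the branch divisor stays in $|-2K|$, and the total configuration has simple normal crossings. The later centres are invariant and transverse to $R$, so the fixed locus remains the transform of $R$.

At the end the branch divisor is smooth. The double cover $Z_k$ is then smooth and projective with trivial canonical class. It has $h^1(\mathcal O)=h^2(\mathcal O)=0$, since the threefold it covers is rational.

Lift $\tau$ by $\eta\mapsto-\eta$. If $z$ is an anti-invariant local equation of $R$, the local coordinate $z\eta$ on the cover is invariant. So the fixed locus in $Z_k$ is the whole preimage of $R$, a smooth divisor.

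### *A.2. The Divisors*

The general fibre of $Z_k\to\mathbb F_k$ is a double cover of $\mathbb P^1$ branched at $v_5$, $v_6$ and two points of $Q$. The ramification divisor over $v_5$ is an invariant rational section.

Let $\Sigma\subset\mathbb F_k$ be the curve below $v_3$, with local equation $s$. The first torus coordinate is a coordinate on $\Sigma$, so $\tau$ acts nontrivially on it. Near the generic point of $\Sigma$ the cover is
$$y^2=s\,x\,(x^2+ax+b),$$
which has a fibre of type $I_0^*$.

The ramification divisor over $v_3$ and the exceptional divisors over $v_3v_5$ and $v_3v_6$ are rational surfaces. The fourth surface is ruled over the bisection $C=Q\cap v_3$. All four are smooth and transverse to the fixed locus, by the normal crossings property.

The Newton polygon of $C$ is the triangle
$$(0,0,-1),\quad(-2,-2,1),\quad(2k+2,-2,1).$$
It is two-dimensional, so the smooth curve $C$ is nef and big on $v_3$, hence connected. Monodromy therefore exchanges two outer components of the $I_0^*$ fibre, and the algebra is $\mathfrak{so}(7)$.

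The holomorphic one-forms of $C$ correspond, by residues, to the interior points $(j,-1,0)$ with $0\le j\le k$. The involution acts on them by $(-1)^j$. For $k=1,2$ this gives $k$ invariant forms and one anti-invariant form, as required in §6.2.
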